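\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3.0cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\p{\partial}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\se{{\mathsf e}}
\newcommand\sH{{\mathsf H}}
\newcommand\bT{{\bf T}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
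\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Matrix models for CohFT and topological recursion]{Matrix models for cohomological field theory and topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the partition function of every semi-simple cohomological field theory is the all-order large size expansion of a convergent matrix integral. The same holds for topological recursion on every local spectral curve with simple, possibly irregular, ramification points. The integral contains one antisymmetric matrix for each ramification point, and its action has only single and double traces. Conversely, every stable off-critical model of this type with smooth coefficients expands into such a partition function. For a class of conformal Frobenius manifolds that includes the ADE singularities, we also obtain the partition function as a scaling limit of a quiver matrix model, with the symmetrized Stokes matrix in the role of the Cartan matrix.
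\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Matrix models and Givental decomposition}

Witten's conjecture \cite{Wit} grew out of the expectation that intersection theory on the moduli spaces of curves and large random matrices describe the same two-dimensional gravity. The geometric side of this correspondence has since been extended to arbitrary cohomological field theories (CohFTs). The partition function of a CohFT $\Omega$ on a space with a basis $v_1,\dots,v_N$ is
\be
Z_\Omega=\exp\left(\sum_{2g-2+m>0}\frac{\hbar^{2g-2+m}}{m!}\sum_{a_j,k_j}\int_{\overline{\mathcal M}_{g,m}}\Omega_{g,m}(v_{a_1}\otimes\dots\otimes v_{a_m})\prod_{j=1}^m\psi_j^{k_j}T^{a_j}_{k_j}\right).
\ee
In the semi-simple case it is given by the formula of Givental and Teleman \cite{Giv,Tel},
\be\label{Giv}
Z=\widehat R\,\widehat T\,\widehat\Delta\cdot\prod_{a=1}^N\tau_{\alpha_a}(\hbar,\bT^a),
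\ee
with all $\alpha_a=1$. Here $\tau_1$ is the Kontsevich--Witten tau-function. If the Br\'ezin--Gross--Witten tau-function $\tau_0$ is also allowed, the same formula describes the Chekhov--Eynard--Orantin topological recursion with simple ramification points \cite{EO,Eyn,DOSS,CN}.

We write \eqref{Giv} in a normal form. For $\alpha\in\{0,1\}$ and a complex sequence $y=(y_k)_{k\geq\alpha}$ with $y_\alpha\neq0$ put
\be
\tau_y(\hbar,\bT)=\tau_\alpha\left(\frac{\hbar}{y_\alpha};\,T_0,\dots,T_\alpha,\,T_{\alpha+1}-\frac{y_{\alpha+1}}{\hbar},\,T_{\alpha+2}-\frac{y_{\alpha+2}}{\hbar},\dots\right).
\ee
For $N$ such sequences and an arbitrary array $C^{ab}_{kl}=C^{ba}_{lk}$ put
\be\label{ZyC}
Z_{y,C}(\hbar,\bT)=\exp\left(\frac12\sum C^{ab}_{kl}\frac{\p^2}{\p T^a_k\p T^b_l}\right)\cdot\prod_{a=1}^N\tau_{y^a}(\hbar,\bT^a)\in\CC[\bT][\![\hbar]\!].
\ee
By a {\em generalized ancestor potential} of type $(\alpha_1,\dots,\alpha_N)$ we mean a series $Z_{y,C}(\hbar,A\bT)$, where $A$ is a linear map from finitely supported sequences to arbitrary ones. The term is due to Alexandrov \cite{Ale}, who uses it for the series \eqref{Giv}. These are of the above form, see Section \ref{S2.3}.

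The matrix side of the correspondence has not been extended in the same generality. Matrix integrals are known for particular theories, among them $\tau_1$ and $\tau_0$ \cite{Kon,MMS}, the $r$-spin theories (see \cite{GJYZ} and references therein), the projective line \cite{EY}, and toric Calabi--Yau threefolds \cite{EKM}. More is known in the opposite direction. Hermitian and complex matrix models were decomposed into copies of $\tau_1$ and $\tau_0$ in \cite{Che,AMM1,AMM2,Kos2}. Models with analytic two-body interactions have large size expansions \cite{BGK}, which are governed by topological recursion \cite{BEO}.

In \cite{Ale} every series \eqref{Giv} is described by a cubic cut-and-join operator. The first open problem posed there is to find matrix integrals for these series. We construct such integrals for all generalized ancestor potentials.

\subsection{Main statement}

Let $M$ be a Hermitian antisymmetric matrix of size $2n$, with eigenvalues $\pm\sqrt{x_1},\dots,\pm\sqrt{x_n}$. We identify the expansion parameter with
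\be
\hbar=\frac{1}{n-1/4}.
\ee
We restrict the $x_i$ to an interval $I=[0,b]$, where $b=1$ for $\alpha=0$ and $b>1$ for $\alpha=1$. Consider the operator on $C^\infty(I)$
\be
(\cH f)(x)=\frac1\pi\int_0^1\frac{f(x)-f(t)}{x-t}\frac{dt}{\sqrt{t(1-t)}}.
\ee

\begin{definition}
A real potential $V\in C^\infty(I)$ is {\em off-critical of type $\alpha$} if $V'=-\cH h$, where $h/(1-x)^\alpha$ is smooth and positive on $I$, and
\be
\rho=\frac{h(x)\,dx}{2\pi\sqrt{x(1-x)}}
\ee
is a probability measure on $[0,1]$.
\end{definition}

Then $\rho$ is the equilibrium measure of $V$. At $x=1$ it has a soft edge if $\alpha=1$ and a hard edge if $\alpha=0$. The basic examples are the Gaussian potential $V=4x$ with $h=4(1-x)$, and the potential $V=0$ on the unit ball of matrices with $h=2$.

Take off-critical potentials $V_a$ of types $\alpha_a$ on intervals $I_a$, $a=1,\dots,N$, and let now $I$ be the disjoint union of the $I_a$. Denote by $\EE_n$ the normalized average over $N$ matrices with the measure $\prod_a e^{-\Tr V_a(M_a^2)/2\hbar}dM_a$. In terms of the eigenvalues this measure is proportional to
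\be\label{eig}
\prod_{a=1}^N\ \prod_{i<j}(x^a_i-x^a_j)^2\prod_{i=1}^n e^{-V_a(x^a_i)/\hbar}\frac{dx^a_i}{\sqrt{x^a_i}}.
\ee
For a function $f=(f_1,\dots,f_N)$ on $I$ we introduce the centered trace
\be
\nu(f)=\sum_{a=1}^N\left(\frac12\Tr f_a(M_a^2)-\frac14f_a(0)-\frac1\hbar\int f_a\,d\rho_a\right).
\ee
The measure $\nu$ is {\em neutral}, that is, it has mass zero on each $I_a$. The logarithmic energy of a real neutral measure $\eta$ is $\cE(\eta)=-\sum_a\iint\log|x-x'|\,d\eta_a\,d\eta_a\geq0$.

\begin{definition}
A complex symmetric function $W\in C^\infty(I\times I)$ is a {\em stable interaction} if there is $\kappa\in(0,1)$ such that $\frac12\Re\eta^{\otimes2}(W)\leq\kappa\,\cE(\eta)$ for all real neutral measures $\eta$ of finite energy on $I$.
\end{definition}

For a stable $W$ and $\phi\in C^\infty(I)$ we consider the matrix model
\be\label{MM}
\cZ_n(W,\phi)=\EE_n\exp\left(\frac12\nu^{\otimes2}(W)+\nu(\phi)\right).
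\ee
This is an integral over a compact set, with single and double traces in the action. Centering the traces only moves the mean field of the interaction into the potentials.

Our main result says that these models produce all generalized ancestor potentials. The series $\cN$ in its statement is defined in \eqref{yV} below. It depends only on the potentials $V_a$, and it equals $1$ for a suitable choice of them.

\begin{theorem}\label{T1}
Let $Z$ be a generalized ancestor potential of type $(\alpha_1,\dots,\alpha_N)$, and let $V_a$ be any off-critical potentials of these types. There exist a stable interaction $W$ and functions $\phi^a_k\in C^\infty(I)$, all independent of $n$, such that for every finitely supported $\bT$
\be\label{main}
\cZ_n\Big(W,\sum_{a,k}T^a_k\phi^a_k\Big)\sim\frac{e^{P(\bT)}}{\cN(\hbar)}\,Z(\hbar,\bT),\qquad n\to\infty,
\ee
to all orders in $\hbar$. Here $P$ is the sum of a constant and a quadratic form, both independent of $\hbar$. If $y$, $C$ and $A$ are real, then $W$ and $\phi^a_k$ can be chosen real.
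\end{theorem}

The polynomial $P$ consists of the unstable terms $(g,m)=(1,0)$ and $(0,2)$. Let $\langle\cdots\rangle^c_n$ denote the cumulants in the model $\cZ_n(W,0)$.

\begin{corollary}\label{C1}
For every semi-simple CohFT $\Omega$ there are a model \eqref{MM} and functions $\phi^a_k$ such that for all $m\geq1$
\be
\left\langle\nu(\phi^{a_1}_{k_1}),\dots,\nu(\phi^{a_m}_{k_m})\right\rangle^c_n\sim\sum_{g}\hbar^{2g-2+m}\int_{\overline{\mathcal M}_{g,m}}\Omega_{g,m}(v_{a_1}\otimes\dots\otimes v_{a_m})\prod_{j=1}^m\psi_j^{k_j},
\ee
up to an additive constant for $m=2$.
\end{corollary}

This covers arbitrary Hodge integrals, and the Gromov--Witten theory of projective spaces and of all other targets with semi-simple quantum cohomology.

Theorem \ref{T1} is derived from its converse, which computes the expansion of every model \eqref{MM}. On each copy of $[0,1]$ we use the coordinates
\be\label{coord}
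x=\cos^2\frac\theta2=\frac1{1-z^2},
\ee
and write $f_a=\sum_{k\geq0}f_{a,k}\cos k\theta$. Put
\be
\sigma(f,g)=\frac14\sum_{a,k}k\,f_{a,k}\,g_{a,k}.
\ee
We also regard $\sigma f=\sigma(f,\cdot)$ as a neutral measure, and $W$ as a map from distributions to functions. We define the {\em edge functionals} $\se^a_k$, the numbers $y^a_k$ and the series $\cN$ by the Taylor expansions at $z=0$:
\begin{gather}
\frac{zx}{2}(\cH f_a)(x)\sim\sum_{k\geq0}\se^a_k(f)\frac{z^{2k+1}}{(2k+1)!!},\label{edge}\\
-x\,h_a(x)\sim\sum_{k\geq\alpha_a}y^a_k\frac{z^{2k}}{(2k-1)!!},\qquad\cN(\hbar)=\prod_{a=1}^N\tau_{y^a}(\hbar,{\bf 0}).\label{yV}
\end{gather}
For instance, $\cN=1$ if $h_a=(1-x)^{\alpha_a}x^{-1-\alpha_a}$ near $x=1$.

\begin{theorem}\label{T2}
Let the potentials $V_a$ be off-critical and let $W$ be stable. Then $1-W\sigma$ is invertible on $C^\infty(I)$. Put
\be
f=(1-W\sigma)^{-1}\phi,\qquad K=(1-W\sigma)^{-1}W,\qquad C^{ab}_{kl}=(\se^a_k\otimes\se^b_l)(K).
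\ee
Then, to all orders in $\hbar$,
\be\label{direct}
\cZ_n(W,\phi)\sim\frac{e^{\sigma(\phi,f)/2}}{\sqrt{\det(1-W\sigma)}}\;\frac{Z_{y,C}\big(\hbar,\{\se^a_k(f)\}\big)}{\cN(\hbar)}.
\ee
\end{theorem}

The interaction in Theorem \ref{T1} is not unique. For conformal Frobenius manifolds there is also a distinguished model, which requires a scaling limit. Let $u_1,\dots,u_N$ be pairwise distinct canonical coordinates, $\mu$ the grading operator, and $G=S+S^{T}$ the symmetrized Stokes matrix. Consider the quiver matrix model
\be\label{quiver}
\int\prod_{a}\prod_{i<j}(\lambda^a_i-\lambda^a_j)^2\prod_{a<b}\prod_{i,j}(\lambda^a_i-\lambda^b_j)^{G_{ab}}\prod_{a,i}w_a(\lambda^a_i)\,d\lambda^a_i,
\ee
in which the eigenvalues $\lambda^a_i$ fill an arc of length $L$ with an edge at $u_a$. The precise setting is given in Section \ref{S6.1}.

\begin{theorem}\label{T3}
Suppose that the eigenvalues of $\mu$ have real parts in $(-\frac12,\frac12)$, and that $G$ is real and positive definite, or sufficiently close to such a matrix. Then the quiver model is stable for every $L$. As $L\to\infty$, the generalized ancestor potential that describes its large $n$ expansion converges coefficientwise to a series \eqref{Giv} with the $R$-matrix of the Frobenius manifold. For a suitable parametrization of the arcs near the points $u_a$, the limit is the total ancestor potential.
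\end{theorem}

The assumptions hold for the Frobenius manifolds of all finite Coxeter groups, and so for the singularities of types $A$, $D$ and $E$. They fail for projective spaces. The quiver model reaches these only by analytic continuation in $\mu$ (Corollary \ref{C6}), whereas Theorem \ref{T1} applies to them directly.

Two observations lie behind the proofs. First, the spectrum of an antisymmetric matrix has only one edge that contributes to the topological expansion, so each matrix carries exactly one copy of $\tau_\alpha$. Second, the expansion depends only on Taylor series at the edges, and for smooth interactions these series can be prescribed at will.

Several ingredients are known. The derivation of the Virasoro constraints from a bosonic current follows \cite{AMM1,Kos2}, and the relation between $\tau_1$ and the edge of the spectrum is studied in \cite{Oko}. The absence of a contribution from $x=0$ corresponds to the triviality of the generalized Br\'ezin--Gross--Witten tau-function with parameter $1/2$ \cite{AleBGW}. The effect of a two-body interaction on the Bergman kernel is described in \cite{BEO}, and centered interactions appear in \cite{Shc}. The estimates of Section \ref{S4} adapt the method of \cite{BG,BGK} to smooth complex coefficients. The models \eqref{quiver} with a Cartan matrix $G$ were introduced in \cite{Kos1,KMMMP}. The description of the $R$-matrix and of the recursion by periods goes back to \cite{Dub,Mil}, see also \cite{XZ}.

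\subsection{Open problems}

The integrals \eqref{MM} reproduce $Z$ asymptotically for large matrices. The integral of Kontsevich is of a different kind: it is exact for every size, in the Miwa parametrization. We do not construct models of that kind here.

In general the kernel $W$ of Theorem \ref{T1} is only smooth, although a polynomial kernel is enough for any fixed order in $\hbar$ (Remark \ref{Rpol}). It would be useful to know which CohFTs admit an analytic one.

By Dubrovin's conjecture, the matrix $G$ of a variety with semi-simple quantum cohomology is the symmetrized Euler form of a full exceptional collection. One would like to give a direct meaning to the model \eqref{quiver} in this case, where $G$ is usually indefinite. Another natural question is to find convergent models for ramification points of higher order.

\subsection{Conventions}

We use the normalization of $\hbar$ and $\bT$ from \cite{Ale}. The letter $n$ always refers to the size of the matrices. The sign $\sim$ denotes an asymptotic expansion to all orders. The expansions \eqref{main} and \eqref{direct} are uniform when $\bT$, respectively $\phi$, ranges over a bounded subset of a finite-dimensional space. Functions are complex valued unless stated otherwise, and $\sigma$ is bilinear. The letter $c$ denotes positive constants that may change from line to line.

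\subsection*{Organization of the paper}
Section \ref{S2} collects known facts about generalized ancestor potentials. In Section \ref{S3} we derive the loop equations for antisymmetric matrices and solve them by the tau-functions $\tau_y$. Theorem \ref{T2} is proved in Section \ref{S4}, and Theorem \ref{T1} in Section \ref{S5}. Section \ref{S6} is devoted to the quiver model.

\section{Generalized ancestor potentials}\label{S2}

In this section, we state the results on tau-functions, topological recursion and CohFTs that are used below.

\subsection{Virasoro constraints}

Define the bosonic current and the Virasoro operators by
\be
\widehat J(z)=\sum_{k\geq0}\left(\frac{T_k\,z^{2k}}{(2k-1)!!}+\frac{(2k+1)!!}{z^{2k+2}}\frac{\p}{\p T_k}\right),\qquad\frac12:\!\widehat J(z)^2\!:\,=\sum_m\frac{\widehat L_m}{z^{2m+2}},
\ee
where the normal ordering moves derivatives to the right. The function $\tau_\alpha$ is annihilated by
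\be
\widehat L_m+\frac{\delta_{m,0}}8-\frac{(2m+2\alpha+1)!!}{\hbar}\frac{\p}{\p T_{m+\alpha}},\qquad m\geq-\alpha,
\ee
see \cite[Section 2.3]{Ale} and references therein. For dimensional reasons $\tau_y\in1+\hbar\,\CC[\bT][\![\hbar]\!]$. With the sequence $y$ we associate the form
\be\label{omega}
\omega=\sum_{k\geq\alpha}y_k\frac{z^{2k}\,dz}{(2k-1)!!}.
\ee
Let $\sum_{m\geq-\alpha}\psi_mz^{2m+1}\p_z$ be a formal vector field, and write its contraction with $\omega$ as $\sum_kt_kz^{2k+1}/(2k+1)!!$. After the translation of variables the constraints read
\be\label{Vir}
\sum_{k\geq0}t_k\frac{\p\tau_y}{\p T_k}=\hbar\sum_{m\geq-\alpha}\psi_m\left(\widehat L_m+\frac{\delta_{m,0}}8\right)\cdot\tau_y.
\ee

\subsection{Local spectral curves}\label{S2.2}

The pair $(y,C)$ defines a local spectral curve. It consists of $N$ formal discs with involutions $z_a\mapsto-z_a$, the form $\omega_{0,1}$ given by \eqref{omega} on each disc, and the bidifferential
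\be
B(z_a,z'_b)=\left(\frac{\delta_{ab}}{(z_a-z_b')^2}+\sum_{k,l}C^{ab}_{kl}\frac{z_a^{2k}\,(z'_b)^{2l}}{(2k-1)!!\,(2l-1)!!}\right)dz_a\,dz'_b.
\ee
Let $\omega_{g,m}$ be its correlators, with $\omega_{g,0}$ defined by the dilaton equation. We fix the sign of the recursion kernel so that $\omega_{0,1}=z^2dz$, $C=0$ gives $\omega_{0,3}=\prod dz_i/z_i^2$. Let $t$ be the odd function equal to $\sum_kT^a_kz_a^{2k+1}/(2k+1)!!$ on the disc with index $a$.

\begin{theorem}[\cite{Eyn,DOSS,CN}]\label{TTR}
With the residues taken at the centers of all discs,
\be
\log Z_{y,C}=\sum_{2g-2+m>0}\frac{\hbar^{2g-2+m}}{m!}\Res\cdots\Res\ t^{\otimes m}\,\omega_{g,m}.
\ee
\end{theorem}

The recursion does not refer to local coordinates, and the right-hand side depends on $B$ only through its part that is odd in both arguments. This part is equivalent to the subspace $\cL$ of odd meromorphic forms spanned by
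\be\label{xi}
\xi^a_k=\frac{(2k+1)!!\,dz_a}{z_a^{2k+2}}+\sum_{b,l}C^{ab}_{kl}\frac{z_b^{2l}\,dz_b}{(2l-1)!!}.
\ee

\begin{corollary}\label{Cinv}
As a function of $t$, the series $Z_{y,C}$ depends only on $\omega_{0,1}$ and $\cL$. In particular, if $(y,C)$ and $(\tilde y,\tilde C)$ describe the same $\omega_{0,1}$ and $\cL$ in two systems of odd coordinates, then $Z_{y,C}$ and $Z_{\tilde y,\tilde C}$ differ by a triangular linear change of the variables $\bT$.
\end{corollary}

In operator form, this is the replacement of translations by elements of the Virasoro group in \cite[Section 5.3]{Ale}.

\subsection{Cohomological field theories}\label{S2.3}

The operator $\widehat T\widehat\Delta$ in \eqref{Giv}, with $\Delta_a\neq0$, turns each $\tau_{\alpha_a}$ into some $\tau_{y^a}$. The logarithm of $\widehat R$ is a combination of the operators $T^a_j\p/\p T^b_k$ with $k>j$ and of second derivatives with constant coefficients. Hence $\widehat R$ is the product of a triangular linear substitution and an operator as in \eqref{ZyC}. For a semi-simple CohFT with the $R$-matrix $R(z)$, in the normalized canonical basis and in the conventions of \cite{PPZ}, the substitution is $R^{-1}$ and
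\be\label{CR}
\sum_{k,l}C_{kl}\,z^kw^l=\frac{\Id-R^{-1}(z)R(-w)}{z+w}.
\ee

For a conformal Frobenius manifold let $U=\diag(u_1,\dots,u_N)$. In the same basis the grading operator $\mu$ is skew-symmetric. If the $u_a$ are distinct, then $R(z)=\sum R_kz^k$ is the unique solution of
\be\label{Rrec}
R_0=\Id,\qquad[R_{k+1},U]=(\mu+k)R_k,
\ee
see \cite{Giv,Tel}. For any skew-symmetric $\mu$ this solution exists, satisfies $R(z)R(-z)^T=\Id$, and has coefficients polynomial in $\mu$.

\section{Antisymmetric matrices and Virasoro constraints}\label{S3}

In this section, we show that the loop equations of the measure \eqref{eig} have a formal solution built from a Gaussian field and the tau-functions $\tau_{y^a}$. Computations that involve a single interval are written without the index $a$.

\subsection{Edge functionals}

The coordinate $z$ in \eqref{coord} identifies the complement of $[0,1]$ in the Riemann sphere with the half-plane $\Re z>0$. The points $x=1$ and $x=0$ correspond to $z=0$ and $z=\infty$. Put $q=(1-z)/(1+z)$. On the upper side of the cut we have $z=i\tan(\theta/2)$ and $q=e^{-i\theta}$. For $f=\sum f_k\cos k\theta$ let
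\be
f_+(z)=\frac12\sum_{k\geq1}f_kq^k,\qquad f^\natural(z)=\frac{f_+(-z)-f_+(z)}2.
\ee
On the cut $f=f_0+f_+(z)+f_+(-z)$. The classical identity $\cH(\cos k\theta)=2\sin k\theta/\sin\theta$ gives
\be\label{nat}
f^\natural=\frac i2\sum_{k\geq1}f_k\sin k\theta=\frac{zx}2\,\cH f.
\ee
Thus \eqref{edge} is the Taylor expansion of $f^\natural$. If $f$ is a polynomial, all these functions are rational in $z$, and the identities hold everywhere.

Let $\xi\notin I$ be a point with coordinates $z$ and $q$, and let $r_\xi(x)=1/(\xi-x)$. For $k\geq1$ the coefficient of $\cos k\theta$ in $\log(\xi-x)$ is $-2q^k/k$. Hence $(r_\xi)_+(w)\,d\xi=dz/(z+w)-dz/(z+1)$, and
\be\label{res}
\begin{gathered}
\sigma(r_\xi,f)\,d\xi=-df_+(z),\qquad\se_k(r_\xi)\,d\xi=\frac{(2k+1)!!\,dz}{z^{2k+2}},\\
\sigma(r_\xi,r_\xi)\,d\xi^2=\frac{dz^2}{4z^2}=\frac{d\xi^2}{16\,\xi^2(\xi-1)^2}.
\end{gathered}
\ee

\subsection{Loop equations}

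The Cauchy transform of the arcsine law is $1/\sqrt{x(x-1)}$ for $x>1$, and its principal value on $(0,1)$ is zero. Therefore the relation $V'=-\cH h$ means that
\be\label{equil}
V'(x)-2\,{\rm p.v.}\!\int\frac{d\rho(t)}{x-t}=
\begin{cases}0,&0<x<1,\\-h(x)/\sqrt{x(x-1)},&x>1.\end{cases}
\ee
So the effective potential $V_{\rm eff}(x)=V(x)-2\int\log|x-t|\,d\rho(t)$ is constant on $[0,1]$ and strictly increasing for $x>1$.

For a function $\psi$ put $D\psi(x,x')=(\psi(x)-\psi(x'))/(x-x')$. With $g\in C^\infty(I)$ we associate
\be\label{psi}
\psi=\frac{x(1-x)}{h(x)}\,\cH g.
\ee
This function is smooth and depends continuously on $g$. It vanishes at $x=0$, and also at $x=1$ if $\alpha=0$.

\begin{lemma}\label{Linv}
For all $f,g\in C^\infty(I)$ we have
\be
\int\psi f'\,d\rho=\sigma(g,f),\qquad V'\psi-2\int D\psi(\cdot,t)\,d\rho(t)=g-g_0\quad\text{on }I.
\ee
The contraction of the vector field $\psi\,\p_x$ with the form $-xh\,dz$ is $g^\natural$.
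\end{lemma}

\begin{proof}
By \eqref{nat}, $\psi\rho=\frac1{2\pi}\sum g_k\sin k\theta\,dx$. This gives the first identity, and shows that the Cauchy transform of $\psi\rho$ is $g_+$. By continuity, it is enough to prove the second identity for a polynomial $g$. By \eqref{equil}, its left-hand side equals $g_+(z)+g_+(-z)$ on $(0,1)$. For $x>1$ it equals $zx\,\cH g+2g_+=2g^\natural+2g_+$. Both expressions are $g-g_0$. The last claim follows from $dx=2zx^2dz$ and $1-x=-z^2x$.
\end{proof}

We now return to $N$ intervals. We define $\psi$ on each of them by \eqref{psi}, and put $D\psi=0$ on $I_a\times I_b$ for $a\neq b$. A {\em polynomial} in $\nu$ is a finite sum of terms $\nu^{\otimes m}(u)$ with $u\in C^\infty(I^m)$. Let $F(\nu)$ be a polynomial multiplied by the exponential of a polynomial, and let $\nabla F\in C^\infty(I)$ be its variational derivative. The {\em loop equation} for an average $\langle\cdot\rangle$ is
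\be\label{loop}
\big\langle\nu(g)F-\sigma(g,\nabla F)\big\rangle=\hbar\left\langle\Big(\nu^{\otimes2}(D\psi)-\frac1{16}\sum_a\psi_a'(0)\Big)F+\nu\big(\psi\,(\nabla F)'\big)\right\rangle.
\ee

\begin{lemma}\label{Lloop}
The average $\EE_n$ satisfies \eqref{loop} up to boundary terms, which come from the right endpoints of the intervals $I_a$ with $\alpha_a=1$.
\end{lemma}

\begin{proof}
We may assume that $g$ is supported on one interval. Integrate by parts in \eqref{eig} along the vector field $\sum_i\psi(x_i)\p_{x_i}$. There is no boundary term at $x=0$ or at a hard edge, because $\psi$ vanishes there. Let $\ell=\sum_i\delta_{x_i}-\frac14\delta_0=\nu+\rho/\hbar$. The derivative of $F$ along the vector field is $\ell(\psi(\nabla F)')$, and the divergence is
\[
\sum_{i,j}D\psi(x_i,x_j)-\frac12\sum_i\frac{\psi(x_i)}{x_i}-\frac1\hbar\sum_i(V'\psi)(x_i)=\ell^{\otimes2}(D\psi)-\frac{\psi'(0)}{16}-\frac{\ell(V'\psi)}\hbar.
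\]
Substitute $\ell=\nu+\rho/\hbar$. The terms with $\hbar^{-2}$ cancel by \eqref{equil}. By Lemma \ref{Linv}, the coefficient of $\hbar^{-1}$ in the whole integrand is $-\nu(g)F+\sigma(g,\nabla F)$.
\end{proof}

\subsection{Formal solution}

Let $X$ be the real centered Gaussian distribution on $I$ with covariance $\sigma$. Explicitly, $X(f)=\frac12\sum\sqrt k\,f_{a,k}X_{a,k}$ with independent standard normal variables $X_{a,k}$. With $y^a$ given by \eqref{yV}, we define the {\em formal average}
\be\label{formal}
\langle F\rangle_{\rm f}=\EE\left[\prod_{a=1}^N\tau_{y^a}\Big(\hbar,\frac{\p}{\p{\bf s}^a}\Big)\cdot F\Big(X+\sum_{a,k}s^a_k\,\se^a_k\Big)\right]_{{\bf s}=0}.
\ee
Each coefficient in $\hbar$ involves finitely many derivatives of $F$. We have $\langle1\rangle_{\rm f}=\cN$ and
\be\label{gen}
\big\langle e^{\nu(f)}\big\rangle_{\rm f}=e^{\sigma(f,f)/2}\prod_{a=1}^N\tau_{y^a}\big(\hbar,\{\se^a_k(f)\}\big).
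\ee

\begin{proposition}\label{Pformal}
The formal average satisfies the loop equation \eqref{loop} for every polynomial $F$.
\end{proposition}

\begin{proof}
Products of functions of one variable span a dense subspace of $C^\infty(I^m)$. So it is enough to consider the generating function $F=e^{\nu(f)}$, and by \eqref{gen} we may take $N=1$. Write $T_k=\se_k(f)$, and let $\sum_{m\geq-\alpha}\psi_mz^{2m+1}\p_z$ be the expansion of $\psi\,\p_x$ at $z=0$. The left-hand side of \eqref{loop} is
\[
e^{\sigma(f,f)/2}\sum_k\se_k(g)\frac{\p\tau_y}{\p T_k}.
\]
By the last claim of Lemma \ref{Linv}, the numbers $\se_k(g)$ are the coefficients $t_k$ in \eqref{Vir}. Hence the proposition follows from \eqref{Vir} and the identity
\be\label{key}
\left\langle\Big(\nu^{\otimes2}(D\psi)+\nu(\psi f')-\frac{\psi'(0)}{16}\Big)e^{\nu(f)}\right\rangle_{\rm f}=e^{\sigma(f,f)/2}\sum_m\psi_m\Big(\widehat L_m+\frac{\delta_{m,0}}8\Big)\cdot\tau_y,
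\ee
which we prove for all smooth $f$ and $\psi$ with $\psi(0)=0$.

At each order in $\hbar$ both sides are continuous in $f$ and $\psi$, so we may take them to be polynomials. For a contour around $I$,
\[
\nu^{\otimes2}(D\psi)+\nu(\psi f')=\frac1{2\pi i}\oint\psi(\xi)\Big(\nu(r_\xi)+\frac{f'(\xi)}2\Big)^2d\xi.
\]
An insertion of $\nu(r_\xi)$ differentiates \eqref{gen} in the direction $r_\xi$. By \eqref{res}, an insertion of $(\nu(r_\xi)+f'(\xi)/2)\,d\xi$ acts on $\tau_y$ by the operator
\[
{\mathcal J}=df^\natural(z)+\sum_{k\geq0}\frac{(2k+1)!!\,dz}{z^{2k+2}}\frac{\p}{\p T_k}.
\]
The expansion of ${\mathcal J}$ at $z=0$ is exactly $\widehat J(z)\,dz$. Two insertions also produce the term $\sigma(r_\xi,r_\xi)\,d\xi^2$. So the contour integral contributes $e^{\sigma(f,f)/2}$ times
\be\label{contour}
\frac1{2\pi i}\oint\frac{\psi(\xi)}{d\xi}\left(:\!{\mathcal J}^2\!:+\frac{dz^2}{4z^2}\right)\cdot\tau_y.
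\ee

The form ${\mathcal J}$ is odd in $z$. Hence, at each order in $\hbar$, the integrand is rational in $\xi$, with finite poles only at $\xi=0$ and $\xi=1$. The residue at $\xi=1$ is one half of the residue at $z=0$, and equals $\sum_m\psi_m(\widehat L_m+\delta_{m,0}/8)\cdot\tau_y$. The form ${\mathcal J}$ is regular at $z=\infty$, so $:\!{\mathcal J}^2\!:/d\xi^2$ has at most a simple pole at $\xi=0$. This pole is cancelled by $\psi$. By \eqref{res}, the remaining term has the residue $\psi'(0)\tau_y/16$ at $\xi=0$. This proves \eqref{key}.
\end{proof}

\begin{remark}
The normalizations can be tested on the Gaussian model. For $V=4x$ on the whole half-line, $\sum x_i$ has the gamma distribution with shape $\hbar^{-2}-1/16$ and scale $\hbar/4$. So $\nu(x)$ has mean $-\hbar/64$ and third cumulant $\hbar/32+O(\hbar^3)$. On the other hand, $y_1=4$, $y_2=24$, $\se_0(x)=1/2$ and $\se_1(x)=3/2$. The leading terms given by \eqref{gen} are
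\[
\frac{\hbar}{24y_1}\Big(\se_1-\frac{y_2}{y_1}\se_0\Big)=-\frac\hbar{64},\qquad\frac{\hbar\,\se_0^3}{y_1}=\frac{\hbar}{32}.
\]
\end{remark}

\section{Large size expansion}\label{S4}

In this section, we prove Theorem \ref{T2}. We show that the loop equations and a rough bound on $\nu$ determine the asymptotic expansion. Throughout, $W$ is stable,
\be
Q(\nu)=\frac12\nu^{\otimes2}(W)+\nu(\phi),\qquad\Lambda_t=\EE_n\,e^{t\Re Q},\qquad0\leq t\leq1.
\ee
All estimates are uniform in $t$.

\subsection{A priori estimates}

Let ${\mathbb P}_t$ be the probability measure obtained from \eqref{eig} by multiplication by $e^{t\Re Q}$.

\begin{lemma}\label{Lapriori}
Under ${\mathbb P}_t$ the following estimates hold.
\begin{enumerate}
\item The average of $|\nu^{\otimes m}(u)|$ is $O(n^{2m/3})$, uniformly for $u$ in a bounded subset of $C^\infty(I^m)$.
\item If $\alpha_a=1$, the density of $x^a_1$ at the right endpoint of $I_a$ is $O(e^{-cn})$.
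\end{enumerate}
\end{lemma}

\begin{proof}
On an interval $[0,b]$ write $x=b\cos^2(\vartheta/2)$ and $p_k(x)=\cos k\vartheta$. Put
\[
k_r(x,x')=\log\frac4b+\sum_{k\geq1}\frac{2r^k}k\,p_k(x)p_k(x'),\qquad r=1-n^{-3}.
\]
The kernel $k_1$ is $-\log|x-x'|$, so
\be\label{energy}
\cE(\eta)=\sum_a\sum_{k\geq1}\frac2k\,\eta_a(p_k)^2.
\ee
We have $k_r=O(\log n)$. The inequality $|1-re^{i\vartheta}|^2\geq r|1-e^{i\vartheta}|^2$ gives $k_1\geq k_r+\log r$. The measure $\rho$ has a bounded density in $\vartheta$, so the sequence $\rho(p_k)$ is square summable. By the Cauchy--Schwarz inequality, $\int(k_1-k_r)(x,t)\,d\rho(t)=O(n^{-3/2})$ uniformly in $x$.

Let $\nu_r$ be the neutral measure with $\nu_r(p_k)=r^{k/2}\nu(p_k)$ on each interval. Replace $k_1$ by $k_r$ and expand around $\rho$. Since $V_{\rm eff}$ attains its minimum on the whole support of $\rho$, we get
\[
\sum_a\Big(\sum_{i\neq j}k_1(x^a_i,x^a_j)+\frac1\hbar\sum_iV_a(x^a_i)\Big)\geq n^2E_0+\cE(\nu_r)-O(n\log n),
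\]
where $E_0=\sum_a(\rho_a^{\otimes2}(k_1)+\rho_a(V_a))$. By smoothness and stability, $t\Re Q(\nu)\leq\kappa\,\cE(\nu_r)+O(n)$. Jensen's inequality for the measure $\prod_a\rho_a^{\otimes n}$, under which the mean of $Q$ is $O(n)$, bounds the normalizing integral of ${\mathbb P}_t$ from below by $e^{-n^2E_0-O(n)}$. Therefore the density of ${\mathbb P}_t$ with respect to $\prod dx^a_i/\sqrt{x^a_i}$ is everywhere at most
\be\label{dens}
\exp\big(-(1-\kappa)\,\cE(\nu_r)+O(n\log n)\big).
\ee

Call a configuration good if $\cE(\nu_r)\leq n^{4/3}$. By \eqref{dens}, the other configurations contribute $O(e^{-cn^{4/3}})$ to both quantities in the lemma. For a good configuration $\nu(p_k)=O(kn^{2/3})$ uniformly in $k$. Expanding $u$ in products of the $p_k$, we obtain (1).

For (2), fix a good configuration with $x^a_1=b$, and omit the index $a$. Moving $x_1$ changes $Q$ by $O(n^{2/3})$. Put
\[
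v(x)=\frac{V(x)}\hbar-2\sum_{j\geq2}\log|x-x_j|.
\]
By Jensen's inequality for $\rho$, the conditional density of $x_1$ at $b$, given the other variables, is at most $\exp(\rho(v)-v(b)+O(n^{2/3}))$. The empirical measures of good configurations tend weakly to $\rho$, uniformly in the configuration. The function $\log|b-x|$ is upper semicontinuous, and the logarithmic potential of $\rho$ is continuous. Hence
\[
\rho(v)-v(b)\leq-n\big(V_{\rm eff}(b)-V_{\rm eff}(1)\big)+o(n),
\]
and (2) follows.
\end{proof}

\subsection{Gaussian integral}

Let $\sH$ be the Hilbert space obtained from $C^\infty(I)$ with the seminorm $\sigma(f,\bar f)^{1/2}$. Since $W$ is smooth, $W\sigma$ is a trace class operator on $\sH$, and it maps $\sH$ continuously to $C^\infty(I)$. For real $f$ we have $\cE(\sigma f)=\frac12\sigma(f,f)$. So stability gives
\be\label{acc}
\Re(1-tW\sigma)\geq1-\kappa\quad\text{on }\sH.
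\ee
Hence $1-tW\sigma$ is invertible on $\sH$. By the formula $(1-tW\sigma)^{-1}=1+tW\sigma(1-tW\sigma)^{-1}$, it is also invertible on $C^\infty(I)$, continuously in $t$. We fix the branch of $\sqrt{\det(1-W\sigma)}$ by continuation from $t=0$.

\begin{lemma}\label{Lgauss}
The formal average is defined on polynomials multiplied by $e^{tQ}$, and satisfies the loop equation for such $F$. Moreover, $\langle e^Q\rangle_{\rm f}/\cN$ is the right-hand side of \eqref{direct}.
\end{lemma}

\begin{proof}
Each coefficient of \eqref{formal} is the expectation of a polynomial in $X$ multiplied by $e^{tQ(X)}$. By \eqref{acc}, this expectation converges and is holomorphic for $t$ in a complex neighbourhood of $[0,1]$. By Proposition \ref{Pformal}, the loop equation holds for all Taylor coefficients at $t=0$. So it holds for all $t$.

For a distribution $e$, completing the square gives
\[
\EE\,e^{Q(X+e)}=\det(1-W\sigma)^{-1/2}\exp\left(\frac12\sigma(\phi,f)+e(f)+\frac12e^{\otimes2}(K)\right),
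\]
with $f$ and $K$ as in Theorem \ref{T2}. Take $e=\sum s^a_k\se^a_k$ and apply the identity
\[
\tau(\p_{\bf s})\cdot e^{\sum s^a_kT^a_k+\frac12\sum C^{ab}_{kl}s^a_ks^b_l}\Big|_{{\bf s}=0}=\exp\Big(\frac12\sum C^{ab}_{kl}\frac{\p^2}{\p T^a_k\p T^b_l}\Big)\cdot\tau(\bT),
\]
which is valid for every polynomial $\tau$.
\end{proof}

\subsection{Uniqueness of the expansion}

\begin{proof}[Proof of Theorem \ref{T2}]
For $u\in C^\infty(I^m)$ put $[u]_t=\EE_n[\nu^{\otimes m}(u)e^{tQ}]$, and call $m$ the degree of $u$. We extend this notation additively to finite sums of functions of different degrees.

Apply Lemma \ref{Lloop} to $F=\nu^{\otimes(m-1)}(\tilde u)e^{tQ}$. Since $\nabla Q=W\nu+\phi$, the left-hand side of \eqref{loop} is
\[
\big[\big((1-tW\sigma)g\big)\otimes\tilde u\big]_t+\text{terms of degree at most }m-1.
\]
The right-hand side is $\hbar$ times terms of degree at most $m+1$. By Lemma \ref{Lapriori}(2), the boundary terms are $O(e^{-cn})\Lambda_t$. All terms are obtained from $g\otimes\tilde u$ by continuous linear operations, so the equation extends to all functions in $C^\infty(I^m)$. Inverting $1-tW\sigma$ in the first variable, we get for $m\geq1$
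\be\label{rec}
[u]_t=[{\mathsf A}_tu]_t+\hbar\,[{\mathsf B}_tu]_t+O(e^{-cn})\Lambda_t.
\ee
The linear operators ${\mathsf A}_t$ and ${\mathsf B}_t$ are independent of $n$ and continuous in $t$. The first lowers the degree, and the second raises it by at most one.

Assign the order $j-2m/3$ to a term $\hbar^j[u]_t$ of degree $m$. By Lemma \ref{Lapriori}(1), a term of order $d$ is $O(n^{-d})\Lambda_t$. Each application of \eqref{rec} raises the order by at least $1/3$. We apply it repeatedly to all terms of positive degree and obtain, for every $d$,
\be\label{moments}
[u]_t=\sum_{0\leq j<d}c_j(u,t)\,\hbar^j\,[1]_t+O(n^{-d})\Lambda_t.
\ee
The coefficients $c_j$ are continuous in $t$ and are determined by ${\mathsf A}_t$ and ${\mathsf B}_t$. For $u=W/2+\phi$ this reads
\be\label{ode}
\frac{d}{dt}[1]_t=\sum_{0\leq j<d}c_j(t)\,\hbar^j\,[1]_t+O(n^{-d})\Lambda_t,\qquad[1]_0=1.
\ee

First apply \eqref{ode} to $\Re Q$ in place of $Q$. Then $[1]_t=\Lambda_t$, and we conclude that $\Lambda_t$ is bounded in $n$. Now \eqref{ode} for $Q$ itself gives
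\be\label{final}
\cZ_n(W,\phi)=[1]_1\sim\exp\Big(\sum_{j\geq0}\hbar^j\int_0^1c_j(t)\,dt\Big).
\ee
By Lemma \ref{Lgauss}, the formal average satisfies \eqref{rec} with the same operators and without the error term. Hence the right-hand side of \eqref{final} equals $\langle e^Q\rangle_{\rm f}/\langle1\rangle_{\rm f}$, which is \eqref{direct}. All bounds are uniform for $\phi$ in a bounded subset of a finite-dimensional space.
\end{proof}

\section{Matrix models for generalized ancestor potentials}\label{S5}

In this section, we construct a stable interaction for an arbitrary array $C$ and prove Theorem \ref{T1}. No growth condition on $C$ is needed, because the edge functionals are discontinuous in the norm that controls stability.

\subsection{Kernels with prescribed edge expansion}

Expand $f_a=\sum\tilde f_{a,k}p_k$ in the Chebyshev polynomials of the whole interval $I_a$. Let $\sH_I$ be the Hilbert space defined by the seminorm $\|f\|^2=\frac14\sum k|\tilde f_{a,k}|^2$. For kernels, $\|\cdot\|$ denotes the norm of the Hilbert tensor square of $\sH_I$. By \eqref{energy}, for a real neutral measure $\eta$ and a smooth function $f$,
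\be\label{dual}
|\eta(f)|^2\leq2\,\cE(\eta)\,\|f\|^2,\qquad\sigma(f,\bar f)\leq\|f\|^2.
\ee
The second inequality follows from the first one, applied to real $f$ and $\eta=\sigma f$.

\begin{lemma}\label{LBorel}
Every sequence has the form $\{\se^a_k(f)\}$ with $f\in C^\infty(I)$. Every symmetric array has the form $C^{ab}_{kl}=(\se^a_k\otimes\se^b_l)(K)$ with a symmetric $K\in C^\infty(I\times I)$ such that $\|K\|<1/3$. For real data, $f$ and $K$ can be chosen real.
\end{lemma}

\begin{proof}
The coefficients $f_{a,k}$ of smooth functions on $I_a$ run over all rapidly decreasing sequences. By \eqref{nat}, $f_a^\natural$ is therefore an arbitrary smooth odd periodic function of $\theta$. By Borel's lemma, its Taylor series at $z=0$ can be any odd series. This proves the first claim. The same argument in two variables, followed by symmetrization, gives a kernel $K_0$ with the required edge expansion.

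Let ${\mathcal S}\subset C^\infty(I)$ be the common kernel of all $\se^a_k$. We claim that it is dense in $\sH_I$. Let $\eta$ be a continuous functional on $\sH_I$ that vanishes on ${\mathcal S}$. The map $f\mapsto\{\se^a_k(f)\}$ is a surjection of Fr\'echet spaces with kernel ${\mathcal S}$. By the open mapping theorem, $\eta$ comes from a continuous functional on the space of all sequences. So it is a finite sum $\eta=\sum c^a_k\se^a_k$.

Continuity on $\sH_I$ means that $\sum_k|\eta_a(p_k)|^2/k<\infty$. Up to a constant factor, this sum is the integral of $|\eta_a(r_\xi)|^2$ over $\CC\setminus I_a$, as one sees by mapping the complement of $I_a$ to the unit disc. On the other hand, by \eqref{res},
\[
\eta_a(r_\xi)\,d\xi=\sum_kc^a_k\frac{(2k+1)!!\,dz}{z^{2k+2}}.
\]
This form is square integrable on $\Re z>0$ only if all $c^a_k$ vanish. Thus $\eta=0$, and ${\mathcal S}$ is dense.

It follows that the algebraic tensor square of ${\mathcal S}$ contains a symmetric $K_1$ with $\|K_0-K_1\|<1/3$. Put $K=K_0-K_1$. The functionals $\se^a_k$ are real, so for real data we may take real parts.
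\end{proof}

\subsection{Construction of the model}

\begin{proof}[Proof of Theorem \ref{T1}]
On the disc with index $a$ we have two forms \eqref{omega}: the one that belongs to $Z$ and the one defined by $V_a$ through \eqref{yV}. Their primitives are odd series that vanish to the same order $2\alpha_a+1$. Extracting roots of this order, we find an odd change of coordinate that takes one form to the other. It can be chosen real for real data. By Corollary \ref{Cinv}, we may therefore write $Z=Z_{y,C}(\hbar,A\bT)$ with $y$ given by \eqref{yV}.

By Lemma \ref{LBorel}, choose a kernel $K$ for the array $C$. By the same lemma, choose functions $f^a_k$ such that the edge functionals of $\sum T^a_kf^a_k$ form the sequence $A\bT$. By \eqref{dual}, the operator $K\sigma$ has norm less than $1/3$ on $\sH_I$. So we can define
\be\label{WK}
W=(1+K\sigma)^{-1}K,\qquad\phi^a_k=(1+K\sigma)^{-1}f^a_k.
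\ee
The kernel $W=K-K\sigma(1+K\sigma)^{-1}K$ is smooth and symmetric, and $\|W\|\leq1/2$. By \eqref{dual}, $|\eta^{\otimes2}(W)|\leq\cE(\eta)$, so $W$ is stable with $\kappa=1/2$.

Finally, $(1-W\sigma)^{-1}=1+K\sigma$. Hence $(1-W\sigma)^{-1}W=K$ and $(1-W\sigma)^{-1}\phi^a_k=f^a_k$. Theorem \ref{T2} gives \eqref{main} with
\[
P(\bT)=\frac12\log\det(1+K\sigma)+\frac12\sum T^a_kT^b_l\,\sigma(\phi^a_k,f^b_l).\qedhere
\]
\end{proof}

The left-hand side of \eqref{main} is entire in any finite set of the variables $\bT$. The expansion is locally uniform, and its leading term does not vanish. So we may take the logarithm and differentiate, which proves Corollary \ref{C1}.

\begin{remark}\label{Rpol}
Up to a fixed order in $\hbar$, only finitely many edge functionals enter \eqref{direct}. Polynomials are dense among the smooth solutions of a finite system of continuous linear equations. So up to this order we may take $K$ and $f^a_k$ to be polynomials, and then $W$ and $\phi^a_k$ in \eqref{WK} are polynomials too. Thus any finite set of correlators of a semi-simple CohFT is computed by Gaussian matrices with a polynomial double-trace interaction.
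\end{remark}

\begin{remark}
Expand a descendant Gromov--Witten potential around a semi-simple point. Its terms with $2g-2+m>0$ are obtained from the ancestor potential by a linear substitution, given by the calibration \cite{Giv}. Since $A$ is arbitrary, Theorem \ref{T1} also gives matrix models for these descendant correlators.
\end{remark}

\section{Quiver matrix models and Frobenius manifolds}\label{S6}

In this section, we prove Theorem \ref{T3}. By Theorem \ref{T2}, the task is to find the limit of the subspace $\cL$ of the quiver model. We describe this subspace by a boundary value problem, which in the limit is solved by the periods of the Frobenius manifold.

\subsection{Periods and the quiver model}\label{S6.1}

Let $u_1,\dots,u_N$ be distinct, and let $\mu$ be skew-symmetric. Choose disjoint smooth simple curves $\Gamma_a$ from $u_a$ to infinity. We assume that outside a disc they are rays with pairwise distinct directions. On the complement of $\Gamma_a$ fix a branch of $\zeta_a=\sqrt{2(\lambda-u_a)}$. For $k\in{\mathbb Z}$ put
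\be
\chi^a_k=(-\p_\lambda)^k\zeta_a^{-1},
\ee
where the primitives are taken odd in $\zeta_a$. Let $v_a$ be the standard basis of $\CC^N$. By \eqref{Rrec}, the series
\be\label{Pi}
\Pi_a=\sum_{j\geq0}R_jv_a\,\chi^a_{-j}
\ee
solves the Fuchsian system
\be\label{Fuchs}
(U-\lambda)\frac{d\Pi}{d\lambda}=\Big(\mu+\frac12\Big)\Pi.
\ee
So it converges near $u_a$ and extends to the complement of all the curves.

The pairing $\Pi^T(\lambda-U)\tilde\Pi$ of two solutions is constant. Put
\be
G_{ab}=4\,\Pi_a^T(\lambda-U)\Pi_b.
\ee
This matrix is symmetric, and $G_{aa}=2$. By \cite[Lecture 5]{Dub} it equals $S+S^T$, where the Stokes matrix $S$ corresponds to the chosen curves and branches. We use only the definition of $G$.

The residue of \eqref{Fuchs} at $u_a$ has rank one and the nonzero eigenvalue $-1/2$. Hence every solution is a multiple of $\Pi_a$ plus a solution holomorphic at $u_a$. The latter is orthogonal to $\Pi_a$, because their pairing is both constant and odd in $\zeta_a$. Therefore
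\be\label{mon}
\Pi_a\text{ changes sign across }\Gamma_a,\qquad\Pi_b-\tfrac12G_{ab}\Pi_a\text{ is holomorphic near }\Gamma_a.
\ee
If the eigenvalues of $\mu$ have real parts in $(-\frac12,\frac12)$, then for some $\epsilon>0$ and all $k\geq0$
\be\label{decay}
\p_\lambda^k\Pi_a=O(|\lambda|^{-k-\epsilon}),\qquad\lambda\to\infty.
\ee

We now define the model. Fix off-critical potentials $V_a$, and let $\Gamma^L_a$ be the initial arc of $\Gamma_a$ of length $L\geq L_0$. Choose smooth embeddings $\gamma_a:I_a\to\CC$ that map $[0,1]$ onto $\Gamma_a^L$, with $\gamma_a(1)=u_a$, and are independent of $L$ for $x\geq1/2$. We assume that the extended curves $\tilde\Gamma_a=\Gamma_a\cup\gamma_a(I_a)$ are simple and disjoint. Put
\be\label{WL}
W_{aa}(x,x')=2\log\frac{\gamma_a(x)-\gamma_a(x')}{x-x'},\qquad W_{ab}(x,x')=G_{ab}\log\big(\gamma_a(x)-\gamma_b(x')\big),\quad a<b,
\ee
and extend $W$ by symmetry. In the variables $\lambda^a_i=\gamma_a(x^a_i)$, the integral $\cZ_n(W,0)$ is a constant multiple of \eqref{quiver} with
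\be
w_a(\lambda)=\prod_b\big(\lambda-\gamma_b(0)\big)^{-G_{ab}/4}\exp\left(-\frac{(V_a+(W\rho)_a)(\gamma_a^{-1}(\lambda))}\hbar\right).
\ee

The relation $\lambda=\gamma_a(x)$ makes $\zeta_a$ an odd coordinate on the formal disc with index $a$. We fix its sign by matching the upper side of $[0,1]$ with the left side of the arc oriented by $\gamma_a$. This change of coordinates is independent of $L$. By Theorem \ref{T2} and Corollary \ref{Cinv}, if the model is stable, then its expansion in these coordinates is described by a series $Z_{y,C^L}$, where $y$ is independent of $L$. The convergence in Theorem \ref{T3} is the statement that each entry of $C^L$ tends to the corresponding entry of \eqref{CR}.

\subsection{Stability}

Let $\lambda_a(s)$, $s\geq0$, be the arclength parametrization of $\tilde\Gamma_a$. For vector functions $\varphi,\tilde\varphi$ with components in $C^\infty_c(0,\infty)$ put
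\begin{align}
\cE_G(\varphi,\tilde\varphi)&=-\frac12\sum_{a,b}G_{ab}\iint\log\big(\lambda_a(s)-\lambda_b(s')\big)\,d\varphi_a(s)\,d\tilde\varphi_b(s'),\\
|\varphi|^2&=-\sum_a\iint\log|s-s'|\,d\varphi_a\,d\bar\varphi_a=\frac12\sum_a\iint_{\RR^2}\frac{|\varphi_a(s)-\varphi_a(s')|^2}{(s-s')^2}\,ds\,ds'.\label{flat}
\end{align}
For $a=b$ the logarithm means $\log|s-s'|+\log\frac{\lambda_a(s)-\lambda_a(s')}{s-s'}$. Additive constants in the kernels do not matter, and $\cE_G$ is symmetric.

For a neutral measure $\eta$ in the plane, the energy $-\iint\log|\lambda-\lambda'|\,d\eta\,d\bar\eta$ is a constant multiple of the squared $L^2(\CC)$ norm of its Cauchy transform. It is also a constant multiple of the square of the norm dual to the Dirichlet integral. The map $\lambda_a$ extends to a bi-Lipschitz homeomorphism of the plane, and such maps change Dirichlet integrals by bounded factors. So the sum of the planar energies of the measures $d\varphi_a$ on the curves $\tilde\Gamma_a$ is comparable to $|\varphi|^2$.

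\begin{lemma}\label{Lcoer}
We have $|\cE_G(\varphi,\tilde\varphi)|\leq c\max|G_{ab}|\,|\varphi|\,|\tilde\varphi|$. If $G$ is real and positive definite, or sufficiently close to such a matrix, then $G$ is invertible,
\be\label{coer}
\Re\cE_G(\varphi,\bar\varphi)\geq c\,|\varphi|^2,
\ee
and the interaction \eqref{WL} is stable for every $L$.
\end{lemma}

\begin{proof}
The part of $\cE_G$ with the kernel $\log|s-s'|$ is bounded by the Cauchy--Schwarz inequality. The remaining kernels are smooth. Their mixed second derivatives are $O((1+s+s')^{-2})$, since the curves are eventually straight and have distinct directions. The region $s'<0$ in \eqref{flat} gives $\sum_a\int|\varphi_a|^2ds/s\leq|\varphi|^2$. The first claim now follows from integration by parts and Hilbert's inequality, because $\sqrt{ss'}/(s+s')^2\leq1/(s+s')$.

By symmetry, it is enough to prove \eqref{coer} for real $\varphi$. Suppose that $G$ is real. Then $2\Re\cE_G(\varphi,\varphi)$ is the trace of the product of $G$ with the Gram matrix of the measures $d\varphi_a$ for the planar energy. It is at least the smallest eigenvalue of $G$ times the sum of their energies. This proves \eqref{coer} for positive definite $G$, and the first claim extends it to nearby complex matrices.

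Let $\eta$ be a real neutral measure on $I$, and let $d\varphi_a$ be the image of $\eta_a$ under $\gamma_a$. Then $\cE(\eta)-\frac12\Re\eta^{\otimes2}(W)=\Re\cE_G(\varphi,\varphi)$. For fixed $L$ the quantities $\cE(\eta)$ and $|\varphi|^2$ are comparable. This gives stability for smooth $\eta$ supported in the interior of $I$, and then for all $\eta$ of finite energy by density.
\end{proof}

\subsection{Boundary value problem}

For $L\leq\infty$ consider vectors $Y=(Y_1,\dots,Y_N)$, where $Y_a$ is holomorphic outside $\Gamma^L_a$, and put $\Phi_a=\sum_bG_{ab}Y_b$. We call $Y$ a {\em solution on $\Gamma^L$} if it has the following properties.
\begin{enumerate}
\item[(i)] The function $\Phi_a$ changes sign across the interior of $\Gamma^L_a$, and is meromorphic in $\zeta_a$ at $u_a$.
\item[(ii)] At infinity $Y=O(|\lambda|^{-1-\epsilon})$ for some $\epsilon>0$.
\item[(iii)] If $L<\infty$, then $Y_a=O(|\lambda-\gamma_a(0)|^{-1/2})$ at the other end of the arc.
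\end{enumerate}
The {\em edge expansion} of $Y$ is the collection of the Laurent series of the odd forms $\frac12\Phi_a\,d\lambda$ in $\zeta_a$.

Let $\cL^L$ be the subspace \eqref{xi} of the quiver model. Let $\cL^\infty$ be the subspace defined, in the coordinates $\zeta_a$, by the array \eqref{CR}.

\begin{lemma}\label{Lbvp}
Under the assumptions of Theorem \ref{T3}, for $L\leq\infty$ every element of $\cL^L$ is the edge expansion of a solution on $\Gamma^L$.
\end{lemma}

\begin{proof}
Let $L<\infty$. Fix $b$ and $k$, and put
\[
f=K\se^b_k,\qquad\eta=\se^b_k+\sigma f.
\]
Since $K=W+W\sigma K$, we have $W\eta=f$. By \eqref{res}, the Cauchy transform of $\eta_a$ in the $x$-plane is
\be\label{Ceta}
\eta_a(r_\xi)\,d\xi=\delta_{ab}\frac{(2k+1)!!\,dz}{z^{2k+2}}-d(f_a)_+.
\ee
The sum of its two boundary values on $(0,1)$ is $-df_a$. Half of their difference is $\delta_{ab}(2k+1)!!\,z^{-2k-2}dz+df_a^\natural$, and the expansions of these forms make up $\xi^b_k$. In particular, $\eta_a$ has a smooth density on $(0,1)$, which near $x=0$ is $x^{-1/2}$ times a smooth function.

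Let $Y_a(\lambda)=\eta_a\big(1/(\lambda-\gamma_a)\big)$. Property (iii) follows from the behaviour at $x=0$, and (ii) from the neutrality of $\eta$. By the Plemelj formulas and \eqref{WL}, the sum of the boundary values of $\Phi_a\,d\lambda$ at $\gamma_a(x)$ is $2\,d(W\eta-f)_a=0$. So $\Phi_a$ is an odd holomorphic function of $\zeta_a$ in a punctured disc. Near $u_a$, the Cauchy transform of a distribution of finite order on $\Gamma_a$ is an iterated derivative of a bounded function. Hence $\Phi_a$ has at most a pole, which proves (i). The left boundary value of $\frac12\Phi_a\,d\lambda$ is half of the jump of $Y_a\,d\lambda$. It coincides with half of the jump of \eqref{Ceta}. So the edge expansion of $Y$ is $\xi^b_k$.

Now let $L=\infty$. For fixed $b$ and $k\geq0$, define $\Phi_a$ by $\Phi_a\,d\lambda=d\big((-\p_\lambda)^k(\Pi_a)_b\big)$ and put $Y=G^{-1}\Phi$. By \eqref{mon}, only the component $Y_a$ is singular on $\Gamma_a$. By \eqref{mon} and \eqref{decay}, $Y$ is a solution.

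To compute the edge expansions, represent the form $d\chi^a_j$ by the row vector $v_a^Tw^{-j}$. By \eqref{Pi}, these expansions span the same space as the rows of the matrices $w^{-k}R(w)$, $k\geq0$. For $k,l\geq0$ we have
\[
\chi^a_k=\frac{(2k-1)!!}{\zeta_a^{2k+1}},\qquad\chi^a_{-l-1}=(-1)^{l+1}\frac{\zeta_a^{2l+1}}{(2l+1)!!}.
\]
So $-\xi^a_k$ is the row with index $a$ of the matrix $w^{-k}\Id+w\sum_lC_{kl}(-w)^l$. For the array \eqref{CR},
\[
\sum_{k\geq0}z^k\Big(w^{-k}\Id+w\sum_lC_{kl}(-w)^l\Big)=R^{-1}(z)\sum_{k\geq0}z^kw^{-k}R(w).
\]
Thus every $\xi^a_k$ lies in the span of the edge expansions.
\end{proof}

\subsection{Scaling limit}

\begin{proof}[Proof of Theorem \ref{T3}]
Stability is proved in Lemma \ref{Lcoer}. Fix $b$ and $k$. By Lemma \ref{Lbvp}, for each $L\leq\infty$ there is a solution $Y^L$ whose edge expansion is the element of $\cL^L$ with the principal part $(2k+1)!!\,\zeta_b^{-2k-2}d\zeta_b$.

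The principal parts cancel in $Y^\infty-Y^L$. So this difference has at most inverse square root singularities at the ends of the arcs $\Gamma_a^L$, and satisfies (ii). By Cauchy's formula, its components are the Cauchy transforms of neutral measures $d\varphi^L_a$ on $\Gamma_a$. We normalize $\varphi^L_a$ to vanish at $u_a$. Then $\varphi^L_a$ is continuous, is smooth except for square root singularities at the ends of $\Gamma_a^L$, and has derivative $O(s^{-1-\epsilon})$ and limit zero at infinity.

Let $\cK_L$ be the closure, in the norm \eqref{flat}, of the smooth functions with compact support in the interiors of the arcs $\Gamma^L_a$. The spaces $\cK_L$ increase with $L$, and their union is dense in $\cK_\infty$. By the behaviour just described,
\[
\varphi^L\in\cK_\infty,\qquad\varphi^L-\varphi^{L_0}\in\cK_L.
\]
Both $Y^\infty$ and $Y^L$ satisfy (i) on $\Gamma^L$. By the Plemelj formulas this gives $\cE_G(\varphi^L,\varphi)=0$ for all $\varphi\in\cK_L$. So for every such $\varphi$ Lemma \ref{Lcoer} yields
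\[
|\varphi^L|^2\leq c\,\big|\cE_G(\varphi^L,\overline{\varphi^L})\big|=c\,\big|\cE_G(\varphi^L,\overline{\varphi^{L_0}-\varphi})\big|\leq c\,|\varphi^L|\,|\varphi^{L_0}-\varphi|,
\]
with constants independent of $L$. The distance from $\varphi^{L_0}$ to $\cK_L$ tends to zero, so $|\varphi^L|\to0$. Hence $Y^\infty-Y^L\to0$ in $L^2(\CC)$.

The forms $(\Phi^\infty_a-\Phi^L_a)\,d\lambda$ are holomorphic in $\zeta_a$ on a disc that does not depend on $L$, and they tend to zero in $L^2$. So all their Taylor coefficients tend to zero. By \eqref{xi}, $C^L$ converges to the array \eqref{CR}. Each coefficient of $Z_{y,C}$ is a polynomial in finitely many entries of $C$. Hence $Z_{y,C^L}$ converges, and the limit, after the substitution $R^{-1}$, is a series \eqref{Giv} with the required $R$-matrix.

It remains to adjust $y$. Take all $\alpha_a=1$. As in the proof of Theorem \ref{T1}, an odd series $\zeta_a(z)$ takes the form defined by $V_a$ to the form that belongs to the total ancestor potential. By Borel's lemma, $u_a+\zeta_a(z)^2/2$ is the Taylor series of a smooth embedding $\gamma_a$ at $x=1$. We modify $\Gamma_a$ in a small disc around $u_a$ so that it starts with this germ, and choose the branch of $\zeta_a$ accordingly. This changes $G$ at most by conjugation with a diagonal matrix of signs, which preserves positive definiteness. (For complex $G$, closeness to a positive definite matrix is understood with respect to the resulting curves.)
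\end{proof}

For a finite Coxeter group with Coxeter number ${\mathsf h}$ and exponents $m_j$, the eigenvalues of $\mu$ are $m_j/{\mathsf h}-1/2$, and $G$ is the Gram matrix of a basis that consists of roots \cite{Dub}. So Theorem \ref{T3} applies at every point with distinct canonical coordinates. For the remaining conformal Frobenius manifolds we have a weaker statement.

\begin{corollary}\label{C6}
Fix the points $u_a$, the sequences $y^a$ and the curves. The scaling limit of the quiver model exists for all $\mu$ in a neighbourhood of zero in $\mathfrak{so}(N,\CC)$, and its coefficients are polynomials in $\mu$. The total ancestor potential of any conformal Frobenius manifold, at a point with distinct canonical coordinates, is the continuation of such a limit in $\mu$.
\end{corollary}

\begin{proof}
The matrix $G$ depends continuously on $\mu$ and equals $2\Id$ at $\mu=0$. So the proof of Theorem \ref{T3} applies to all small $\mu$. The array \eqref{CR} is polynomial in $\mu$ by \eqref{Rrec}, and the last step of that proof realizes any prescribed $y$.
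\end{proof}

\begin{thebibliography}{KMMMP93}

\bibitem[Ale18]{AleBGW} A. Alexandrov, Cut-and-join description of generalized Brezin--Gross--Witten model, Adv. Theor. Math. Phys. 22 (2018).

\bibitem[Ale22]{Ale} A. Alexandrov, Cut-and-join operators in cohomological field theory and topological recursion, arXiv preprint (2022).

\bibitem[AMM07]{AMM1} A. Alexandrov, A. Mironov, A. Morozov, Instantons and merons in matrix models, Physica D 235 (2007).

\bibitem[AMM09]{AMM2} A. Alexandrov, A. Mironov, A. Morozov, BGWM as second constituent of complex matrix model, JHEP 12 (2009), 053.

\bibitem[BEO15]{BEO} G. Borot, B. Eynard, N. Orantin, Abstract loop equations, topological recursion and new applications, Commun. Number Theory Phys. 9 (2015).

\bibitem[BG13]{BG} G. Borot, A. Guionnet, Asymptotic expansion of $\beta$ matrix models in the one-cut regime, Comm. Math. Phys. 317 (2013).

\bibitem[BGK15]{BGK} G. Borot, A. Guionnet, K. Kozlowski, Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction, Int. Math. Res. Not. (2015), no. 20.

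\bibitem[Che97]{Che} L. Chekhov, Matrix model tools and geometry of moduli spaces, Acta Appl. Math. 48 (1997).

\bibitem[CN19]{CN} L. Chekhov, P. Norbury, Topological recursion with hard edges, Internat. J. Math. 30 (2019).

\bibitem[Dub99]{Dub} B. Dubrovin, Painlev\'e transcendents in two-dimensional topological field theory, in: The Painlev\'e Property, Springer, 1999.

\bibitem[DOSS14]{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, Identification of the Givental formula with the spectral curve topological recursion procedure, Comm. Math. Phys. 328 (2014).

\bibitem[EY94]{EY} T. Eguchi, S.-K. Yang, The topological $CP^1$ model and the large-$N$ matrix integral, Mod. Phys. Lett. A 9 (1994).

\bibitem[Eyn14]{Eyn} B. Eynard, Invariants of spectral curves and intersection theory of moduli spaces of complex curves, Commun. Number Theory Phys. 8 (2014).

\bibitem[EKM14]{EKM} B. Eynard, A.-K. Kashani-Poor, O. Marchal, A matrix model for the topological string I: deriving the matrix model, Ann. Henri Poincar\'e 15 (2014).

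\bibitem[EO07]{EO} B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, Commun. Number Theory Phys. 1 (2007).

\bibitem[Giv01]{Giv} A. Givental, Gromov--Witten invariants and quantization of quadratic Hamiltonians, Mosc. Math. J. 1 (2001).

\bibitem[GJYZ26]{GJYZ} S. Guo, C. Ji, C. Yang, Q. Zhang, Generalized Kontsevich model, topological recursion, and $r$-spin theory, arXiv:2605.02643.

\bibitem[KMMMP93]{KMMMP} S. Kharchev, A. Marshakov, A. Mironov, A. Morozov, S. Pakuliak, Conformal matrix models as an alternative to conventional multi-matrix models, Nucl. Phys. B 404 (1993).

\bibitem[Kon92]{Kon} M. Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function, Comm. Math. Phys. 147 (1992).

\bibitem[Kos92]{Kos1} I. Kostov, Gauge invariant matrix model for the $\hat A$-$\hat D$-$\hat E$ closed strings, Phys. Lett. B 297 (1992).

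\bibitem[Kos10]{Kos2} I. Kostov, Matrix models as CFT: genus expansion, Nucl. Phys. B 837 (2010).

\bibitem[Mil14]{Mil} T. Milanov, The Eynard--Orantin recursion for the total ancestor potential, Duke Math. J. 163 (2014).

\bibitem[MMS96]{MMS} A. Mironov, A. Morozov, G. Semenoff, Unitary matrix integrals in the framework of the generalized Kontsevich model, Int. J. Mod. Phys. A 11 (1996).

\bibitem[Oko02]{Oko} A. Okounkov, Generating functions for intersection numbers on moduli spaces of curves, Int. Math. Res. Not. (2002), no. 18.

\bibitem[PPZ15]{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine, Relations on $\overline{\mathcal M}_{g,n}$ via 3-spin structures, J. Amer. Math. Soc. 28 (2015).

\bibitem[Shc14]{Shc} M. Shcherbina, Change of variables as a method to study general $\beta$-models: bulk universality, J. Math. Phys. 55 (2014).

\bibitem[Tel12]{Tel} C. Teleman, The structure of 2D semi-simple field theories, Invent. Math. 188 (2012).

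\bibitem[Wit91]{Wit} E. Witten, Two-dimensional gravity and intersection theory on moduli space, Surveys in Differential Geometry 1 (1991).

\bibitem[XZ26]{XZ} D. Xiong, J. Zhou, Spectral curves for semisimple conformal Frobenius manifolds, arXiv:2610.24985.

\end{thebibliography}

\end{document}
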